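# Noise Threshold for Stochastic Chaos in a Model of Laboratory Earthquakes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic rate- and state-dependent friction models reproduce the irregularity of laboratory earthquakes, but their chaotic character has been inferred only from time series. We prove it for such a model at constant normal stress, for weak radiation damping $\nu$ and every stiffness below the critical one. The largest Lyapunov exponent per cycle is asymptotic to $\mathbb E\ln|1+G\varepsilon\nu^{-1/2}N|$, where $\varepsilon$ is the noise intensity, $N$ is a standard Gaussian variable and $G$ is a constant set by the arrest of slip. The periodic cycle therefore passes from synchronization to chaos at the vanishing noise level $\varepsilon\simeq1.556\sqrt\nu/G$. Well above this level the Lyapunov time is much shorter than one recurrence interval, although the intervals are almost constant.

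---

Stick-slip between rock surfaces is the laboratory counterpart of the seismic cycle, and it is commonly described by rate- and state-dependent (RS) friction [1, 2]. A spring-slider with RS friction is unstable below a critical stiffness [2, 3], and radiation damping keeps its slip rate finite [4]. With one state variable and no inertia the phase space is a plane, so deterministic chaos requires a further ingredient, such as a second state variable [5] or inertia [6]. Gualandi et al. [7] proposed another origin for the irregularity of labquakes. They added weak white noise to a four-variable RS model with periodic solutions, recovered the observed scatter of interevent times, and reported stochastic chaos with a short Lyapunov time. Their exponents were estimated from single records. Such estimates compare stretches of a record that received different noise, so they do not tell whether two nearby states separate under the *same* noise. The largest Lyapunov exponent $\lambda_1$ of the stochastic equations measures this separation, and our aim is to compute it.

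Even its sign is not evident. Phase reduction, which has been applied to stick-slip oscillators [8], predicts that weak common noise synchronizes a stable limit cycle [9, 10]. Simulations show that stronger noise or shear can reverse the sign [10, 11]. Proofs of $\lambda_1>0$ exist for a linear shear flow on a cylinder [12], for the Hopf normal form with large imposed shear [13, 14], and for a nonlinear oscillator with vanishing friction [15]. Stick-slip is instead a relaxation oscillation [16, 17] whose Floquet multiplier is extremely small. We know of no earlier proof of noise-induced chaos for an RS model.

We use the equations of [7] with the porosity and pore pressure variables frozen at zero, so that the normal stress is constant:

$$\dot x=\frac{e^x(\kappa_cx+y)+\kappa(1-e^x)}{1+\nu e^x},\tag{1a}$$

$$dy=\left[\kappa(1-e^x)-\nu e^x\dot x\right]dt+\varepsilon\,dW .\tag{1b}$$

Here $v=e^x$ is the slip rate in units of the loading velocity, $y$ is the frictional shear stress and $W$ is a Wiener process. The stiffness is $\kappa$ and the radiation damping is $\nu$. The quasi-static critical stiffness is $\kappa_c=\beta_1-1$, where $\beta_1$ is the ratio of the evolution and direct-effect parameters. We write $\Lambda=\ln(1/\nu)$ and $V=\nu v$.

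As $\nu\to0$, the end of each event follows a fixed curve $V(S)$, where $S$ is the load measured from $-\kappa_c\Lambda$. This arrest curve is the unique solution of

$$\kappa(1+V)\frac{dV}{dS}=VP,\qquad P=V-\kappa_c\ln V+\kappa-S,\tag{2}$$

for which $V\to\infty$ and $P$ stays bounded as $S\to+\infty$. It has $P>0$, and it defines a finite positive gain $G(\kappa,\kappa_c)$ by

$$G^2=\frac1\kappa\int_{-\infty}^{\infty}\frac{VZ^2}{P^2}\,dS,\qquad Z(S)=\exp\left(-\int_{-\infty}^S\frac{dS'}{P(S')}\right).\tag{3}$$

Our main result is the following. It is proved in sections S1–S4 of the Supplementary Material.

**Theorem.** *Fix $0<\kappa<\kappa_c$ and $0<\gamma<1/2$, and let $\nu$ be small. For $\varepsilon=0$, all nonconstant solutions of (1) converge to one limit cycle, of period $T=(\kappa_c/\kappa)\Lambda+O(\ln\Lambda)$. For $\sqrt\nu/\Lambda\le\varepsilon\le\nu^\gamma$, system (1) has a unique stationary distribution. Uniformly in this range, as $\nu\to0$, its Lyapunov exponents satisfy*

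$$\lambda_1T=\Phi\!\left(\frac{G\varepsilon}{\sqrt\nu}\right)+o(1),\qquad \lambda_1+\lambda_2=-(1+\kappa)+o(1),\tag{4}$$

*where $\Phi(u)=\mathbb E\ln|1+uN|$ and $N$ is a standard Gaussian variable. The root-mean-square deviation of the cycle durations from $T$ is bounded by a positive power of $\nu$.*

The function $\Phi$ is negative for $0<u<u_*\simeq1.556$ and positive for $u>u_*$ (section S4.2). The threshold for stochastic chaos is thus

$$\varepsilon_c=u_*\sqrt\nu/G.\tag{5}$$

More precisely, fix any small $r>0$. For small $\nu$ we have $\lambda_1<0$ if $r\varepsilon_c\le\varepsilon\le(1-r)\varepsilon_c$, and $\lambda_1>0$ if $(1+r)\varepsilon_c\le\varepsilon\le\nu^\gamma$. For small $u$, $\Phi(u)\simeq-u^2/2$, which is the quadratic synchronization law familiar from phase reduction. For large $u$, $\Phi(u)=\ln u+O(1)$. At $\varepsilon=\nu^\gamma$ this gives closed formulas for the exponent and for the Kaplan–Yorke dimension $D_{KY}=1+\lambda_1/|\lambda_2|$:

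$$\lambda_1\to\left(\frac12-\gamma\right)\frac{\kappa}{\kappa_c},\qquad D_{KY}\to1+\frac{(1-2\gamma)\kappa}{2\kappa_c(1+\kappa)+(1-2\gamma)\kappa}.\tag{6}$$

The Lyapunov time then stays bounded while the recurrence time diverges.

A simple picture guides the proof. A stress perturbation applied during fast sliding is forgotten, whereas one applied after the event shifts the next event. The fraction retained is $Z$, and it rises from 0 to 1 during the arrest, which lasts a time of order $\nu$. Delaying an event by $\delta t$ moves this short window along the noise path and changes the residual stress by an amount of order $\varepsilon\nu^{-1/2}\delta t$. The next event is then delayed by $(1+G\varepsilon\nu^{-1/2}N)\,\delta t$. Random multipliers of a similar form occur for oscillators driven by discrete impulses [18]. Here the noise is stationary and weak, and friction itself concentrates its effect into one impulse per cycle.

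These results sharpen the conclusion of [7] in three ways. First, stochastic chaos does occur, and it needs neither dilatancy nor proximity to the stability transition. Second, it has a threshold. Up to a factor depending on $\kappa$ and $\kappa_c$, the noise $\varepsilon\sqrt\nu$ accumulated during one arrest must exceed the stress $\kappa\nu$ supplied by the load point in that time. Third, scatter in the interevent times does not diagnose chaos, since their coefficient of variation tends to zero on both sides of the threshold. We also note that the dimension in (6) decreases as the stiffness is lowered at fixed $\gamma$. This is the direction of the trend with increasing normal stress reported in [7].

The theorem has limitations. It does not cover the four-variable model or its period doubling. It is asymptotic in $\nu$, and we have not compared it with data. The mechanism requires noise that fluctuates within the arrest, so the theorem does not apply to slow forcing such as tides. Finally, $\lambda_1$ concerns infinitesimal errors, and we expect their growth to slow once two events no longer overlap in time. A natural test would be to impose the same broadband stress signal in repeated experiments, and to compare the event times as its amplitude crosses (5).

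---

# Supplementary Material

Throughout, $\nu$ is small and $A=\varepsilon/\sqrt\nu\ge1/\Lambda$. The positive constants $c$ and $C$ depend only on $\kappa,\kappa_c,\gamma$ and may change from line to line.

## S1. Reformulation of the model

### S1.1 Liénard form

Put

$$s=y+V,\qquad q=\nu x-1/v,\qquad g=V-\kappa_cx+\kappa(1-1/v),\qquad p=s-g.$$

System (1) becomes

$$dq=p\,dt,\qquad ds=\kappa(1-v)\,dt+\varepsilon\,dW.\tag{S1}$$

We use the clock $d\tau=(1+v)\,dt$, which adds slip to time, and write a prime for $d/d\tau$. We replace $q$ by $U=q+x+V$, for which $dU/dq=1+v$. Then

$$U'=s-g,\qquad ds=-h\,d\tau+dn,\qquad h=\kappa\frac{v-1}{v+1},\qquad dn=\frac{\varepsilon}{\rho}\,dB,\tag{S2}$$

where $\rho=\sqrt{1+v}$ and $B$ is a standard Brownian motion in the clock $\tau$. The slopes of $g$ and $h$ are

$$a=\frac{dg}{dU}=\frac{Vv-\kappa_cv+\kappa}{(1+V)(1+v)},\qquad b=\frac{dh}{dU}=\frac{2\kappa v^2}{(1+V)(1+v)^3}.\tag{S3}$$

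Uniformly in $\nu$, both are bounded, and $x,a,b,\ln b,\ln\rho$ are Lipschitz functions of $U$.

Set $v_-=\min\{1/3,\kappa/(2\kappa_c)\}$, $V_-=(\kappa_c-\kappa)/2$ and $V_+=2\kappa_c+1$. There is a constant $a_0>0$ such that

$$a\ge a_0\ \text{ if } v\le v_-\text{ or }V\ge V_+,\qquad a\le-a_0\ \text{ if } v\ge1\text{ and }V\le V_-.\tag{S4}$$

Moreover $g\le C$ for $v\le1$, $g\ge-\kappa_c\Lambda-C$ for $v\ge1$, and $g=-\kappa_c\Lambda+O(1)$ for $V_-\le V\le V_+$.

Let $\tilde g(U)=\int_0^U\max(a,a_0)\,dU$. Since $a\ge a_0$ for $|U|\ge C\Lambda$, we have $|g-\tilde g|\le C\Lambda$. Hence $R=|U|+|s|$ obeys

$$R(\tau)\le C\Big(R(0)+\Lambda+\tau+\sup_{[0,\tau]}|n|\Big).\tag{S5}$$

### S1.2 Stationary distribution

Let $\mathcal L$ be the generator of (S2). Put $\tilde p=s-\tilde g$ and $\mathcal W=(s^2+\tilde p^2)^{1/2}$, so that $\mathcal W\asymp R$. We have

$$\mathcal L\tilde p^2\le-a_0\tilde p^2+C\Lambda^2,\qquad \mathcal Ls^2\le-c|U|+2\kappa|\tilde p|+C,$$

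and therefore

$$\mathcal L\mathcal W^2\le-cR+C\Lambda^2.\tag{S6}$$

Outside a box $\mathcal K=\{\mathcal W\le C\Lambda^2\}$ this gives $\mathcal L\mathcal W\le-c$. The martingale part of $\mathcal W$ has a bounded diffusion coefficient. The hitting time of $\mathcal K$ thus has an exponential tail beyond $CR(0)$, and its $L^j$ norm is at most $C_j(1+R(0))$.

In the time $t$ the generator is $(1+v)\mathcal L$. By (S6) there is no explosion, and there is a stationary distribution $\mu$ with $\int(1+v)(1+R)\,d\mu<\infty$. Uniqueness follows from the standard hypoelliptic argument [19]. Indeed, $\partial_s$ and its bracket with the drift span the plane, and by steering $s$ one can join any two states.

### S1.3 Tangent dynamics

With $k=dv/dq=v^2/(1+V)$, a tangent vector to (S1) satisfies

$$\frac{d\,\delta q}{dt}=\delta s-(1+v)a\,\delta q,\qquad \frac{d\,\delta s}{dt}=-\kappa k\,\delta q.$$

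For $\delta U=(1+v)\delta q$, this gives

$$\left|\frac{d}{d\tau}\ln|(\delta U,\delta s)|\right|\le C(1+R).\tag{S7}$$

The multiplicative ergodic theorem [20] therefore applies to the stationary process. Every tangent vector has an almost sure growth rate, the largest rate is $\lambda_1$, and

$$\lambda_1+\lambda_2=-\lim_{t\to\infty}t^{-1}\int a\,d\tau.$$

Our changes of variables do not alter the exponents, because the logarithms of the norms of their Jacobians and inverse Jacobians are $\mu$-integrable.

The key step is to use the components

$$\xi=(\eta,\zeta),\qquad \eta=(1+v)\,\delta q+\frac{p\,\delta s}{\kappa},\qquad \zeta=\frac{2\,\delta s}{1+v}.$$

From $\dot v=kp$ and $dp=[\kappa(1-v)-(1+v)ap]\,dt+\varepsilon\,dW$ we obtain the exact equations

$$d\eta=(\zeta-a\eta)\,d\tau+\frac{\varepsilon}{2\kappa}\,\rho\,\zeta\,dB,\qquad d\zeta=-b\eta\,d\tau.\tag{S8}$$

The noise is multiplied by $\rho$, which is of order $\nu^{-1/2}$ during the arrest.

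## S2. The stick-slip cycle

### S2.1 Route through the phase plane

In this subsection $n$ is any continuous function with $n(0)=0$ and

$$|n|\le\nu^{\gamma/2}\quad\text{on }[0,\Lambda^3].\tag{S9}$$

Write $\bar s=s-n$ and $\bar p=\bar s-g$, so that $\bar s'=-h$ and $\bar p'=-h-a(\bar p+n)$. On an interval that starts at $\tau_0$ and on which $a\ge a_0$,

$$|\bar p(\tau)|\le C_0+|\bar p(\tau_0)|e^{-a_0(\tau-\tau_0)},\qquad C_0=1+\kappa/a_0.\tag{S10}$$

We use three sets:

- the strip $\mathcal A=\{1/3\le v\le3\}$;
- the funnel $\mathcal F=\{v\ge1,\ V\le V_-,\ \bar p\ge p_*\}$, with the constant $p_*$ so large that $U'\ge\bar p/2$ and $\bar p'\ge a_0\bar p/2$ there;
- the segment $\Sigma_0=\{\bar s=-\kappa_c\Lambda/2,\ V\ge V_+,\ |\bar p|\le C_0+1\}$.

At the equilibrium $(x,s)=(0,\nu)$ we have $a<0<b$, so it is repelling, uniformly in $\nu$. Fix a small open ball $\mathcal B\subset\mathcal A$ around it, on which a positive definite quadratic form $Q$ increases along the drift.

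**Lemma 1.** *Assume (S9) and $R(0)=O(\Lambda^2)$. The solution reaches $\mathcal A$ within clock time $O(\Lambda^2)$. If it starts in $\mathcal A\setminus\mathcal B$, it reaches $\Sigma_0$ within clock time $O(\Lambda^2)$.*

*Proof.* We choose a large constant $M_1$, and then a much larger constant $M$.

(a) *Reaching the strip.* While $v>3$ we have $\bar s'\le-\kappa/2$, and $U'\le-1$ once $\bar s\le-\kappa_c\Lambda-C$. While $v<1/3$ we have $\bar s'\ge\kappa/2$, and $U'\ge1$ once $\bar s\ge C$. Together with (S5), this proves the first claim.

(b) *Creep.* Start in $\mathcal A$ with $\bar s=-m\le-M$. The level $v=v_-$ is reached within unit time, and it cannot be recrossed while $\bar s\le-M_1$. Below that level $\kappa/2\le\bar s'\le\kappa$, so $\bar s=-M_1$ is reached after a time comparable to $m$. At that moment (S10) gives $|\bar p|\le C_0+1$, and hence $\kappa/v\ge M_1-C$.

(c) *Nucleation.* For $\nu=0$ and $n=0$, define

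$$J=e^{\kappa_cs/\kappa}\left[p+(\kappa_c-\kappa)\Big(\frac1v-1\Big)-\frac{\kappa}{\kappa_c}\right].$$

At $\kappa=\kappa_c$ this is the first integral of [3]. Direct differentiation gives

$$\frac{dJ}{dt}=\kappa_c(\kappa_c-\kappa)\,e^{\kappa_cs/\kappa}\,\frac{(1-v)^2}{v}\ge0.$$

The bracket in $J$ equals $s-\kappa/\kappa_c+\kappa_c(x+e^{-x}-1)$, so $J$ has a strict minimum at the equilibrium. By LaSalle's principle, every other forward orbit is unbounded.

Suppose that such an orbit avoids the interior of $\mathcal F$ and has $s$ bounded below. Then $x$ is bounded above, since $p\to\infty$ as $x\to\infty$. It is bounded below, since $U'>0$ for very negative $x$. Also $s$ is bounded above, since a large $s$ would carry the orbit into the interior of $\mathcal F$ within unit time. This contradicts unboundedness.

Each such orbit therefore enters the interior of $\mathcal F$ or has $\inf s=-\infty$. In the second case it enters $\{v>1,\ s<-M\}$, because $s$ decreases only when $v>1$. If $J>0$ initially, the orbit always enters the interior of $\mathcal F$, because $p\ge Je^{-\kappa_cs/\kappa}$ for $v\ge1$.

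These targets are open. On compact sets of initial states the entry times are therefore bounded, and the conclusions persist for small $\nu$ and $n$. The endpoints of (b) lie in a fixed compact subset of $\{J>0\}$, so they reach $\mathcal F$ in bounded time.

(d) *Acceleration and sliding.* Start in $\mathcal F$ with $\bar s\ge-C$. Since $\bar p$ grows exponentially, $V=V_-$ is reached in time $O(\ln\Lambda)$. In the band $V_-\le V\le V_+$ we have $U'\ge c\Lambda$ as long as $\bar s\ge-3\kappa_c\Lambda/4$. The band is thus crossed within unit time and is not re-entered in this range of $\bar s$. By (S10), $|\bar p|\le C_0+1$ after a further time $O(\ln\Lambda)$. This happens before $\bar s$ falls to $-\kappa_c\Lambda/4$. The orbit then reaches $\Sigma_0$, since $\bar s'=-\kappa+O(\nu)$.

(e) *Conclusion.* A state of $\mathcal A$ with $\bar s\ge M$ enters $\mathcal F$ within unit time. One with $\bar s\le-M$ is covered by (b) and (c). One with $|\bar s|\le M$ outside $\mathcal B$ reaches, by (c), either $\mathcal F$ or $\{v>1,\ \bar s<-M\}$. From the latter set, (a) leads to (b). All cases end with (d). ∎

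### S2.2 The limit cycle

Let $n=0$, start on $\Sigma_0$, and put $P=-p$ and $S=s+\kappa_c\Lambda$. Steps (a)–(d) bring the orbit back to $\Sigma_0$ through four phases.

1. *Sliding*, until the time $\tau_1$ at which $V=V_+$. Here $|P|\le C$, so $V-\kappa_c\ln V=S+O(1)$. Hence $\tau_1=\kappa_c\Lambda/(2\kappa)+O(1)$ and $V\asymp1+\tau_1-\tau$. Since $P'=h-aP$, we have $P\ge c$ after a bounded time, and this persists while $v\ge3$.

2. *Arrest*. The level $V_-$ is reached in time $O(1)$. Then $P'\ge a_0P$ until $v=1$, which takes time $O(\ln\Lambda)$. At that moment $s=-\kappa_c\Lambda+O(\ln\Lambda)$. Let $\tau_2$ be the next time at which $\kappa/v=\kappa_c\Lambda/4$. Between $v=1$ and $\tau_2$ we have $P\ge\kappa_c\Lambda/2$, so this last stretch takes time $O(1)$.

3. *Creep*. While $s\le-\kappa_c\Lambda/2$, the level $\kappa/v=\kappa_c\Lambda/4$ is not recrossed, so $v\le C/\Lambda$. After a time $O(\ln\Lambda)$ we have $|P|\le C$, and then $v\le C/|s|$ until $s=-M_1$. Thus $\int v\,d\tau=O(\ln\Lambda)$ in this phase, which lasts $\kappa_c\Lambda/\kappa+O(\ln\Lambda)$.

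4. *Nucleation and acceleration*, lasting $O(\ln\Lambda)$. They are followed by sliding with $V\asymp\Lambda$, for a time $\kappa_c\Lambda/(2\kappa)+O(\ln\Lambda)$.

During sliding $a=1+O(1/V)$, and during creep $a=\kappa+O(v)$. Also $\rho b\le C\min(v^2,v^{-1/2})$. Summing over the phases, we find for one turn

$$T=\int\frac{d\tau}{1+v}=\frac{\kappa_c}{\kappa}\Lambda+O(\ln\Lambda),\qquad \int a\,d\tau=(1+\kappa)T+O(\ln\Lambda),\tag{S11}$$

$$\int\big[(a_0-a)_++\rho b\big]\,d\tau\le C\ln\Lambda.\tag{S12}$$

The return map of $\Sigma_0$ has derivative $(1+O(\nu))\exp(-\int a\,d\tau)$, so it is a contraction. Its fixed point gives a limit cycle $\Gamma$. By (S6), Lemma 1 and the repulsion in $\mathcal B$, this cycle attracts every nonconstant solution.

From now on $T,\tau_1,\tau_2$ refer to $\Gamma$, and $\tau_e=O(\Lambda)$ is its clock period. A superscript 0 marks quantities on $\Gamma$. By periodicity $P^0\ge c$ on all of $[0,\tau_2]$, so $\rho^0$ decreases there.

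Define a weight $w$ as $\rho^0$ on $[0,\tau_2]$, and as the running maximum of $\rho^0$ from $\tau_2$ on $[\tau_2,\tau_e+1]$. By the description above, $w\le C\rho^0$ until $V$ regains the value $V_+$, and $w\le C\sqrt{\Lambda/\nu}$ throughout. Hence $wb^0\le C$, and (S12) holds with $wb^0$ in place of $\rho b$. Also $|w'/w|\le C\Lambda$.

Consider the reference linear system

$$\eta'=\zeta-a^0\eta,\qquad \zeta'=-b^0\eta,\tag{S13}$$

and the three norms

$$\max(a_0|\eta|,|\zeta|),\qquad \max(a_0|\eta|,w|\zeta|)\ \text{ for }\tau\le\tau_2,\qquad \max(a_0|\eta|/w,|\zeta|)\ \text{ for }\tau\ge\tau_2.\tag{S14}$$

Since $w\ge1$ is monotone on each of the two intervals, each norm has logarithmic derivative at most $(a_0-a^0)_++wb^0/a_0$. **The forward propagator of (S13) is therefore bounded by $\Lambda^C$ in each norm.**

### S2.3 Noisy cycles

Put $\omega=\nu^{\min(\gamma,a_0)/8}$, so that $\varepsilon\le\omega$ and $\sqrt\nu\le\omega$. Define the section

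$$\Sigma=\{s=-\kappa_c\Lambda/2,\ |U-U^0(0)|\le\omega\}.$$

A *cycle* starts on $\Sigma$ at clock time 0 and ends at the first time $\hat\tau\ge1$ at which the solution is on $\Sigma$ again. We call it *good* if (S9) holds. The exponential martingale inequality shows that a cycle fails to be good with probability at most $2\exp(-\nu^{-\gamma}/(2\Lambda^3))$.

**Lemma 2.** *On a good cycle, $|\hat\tau-\tau_e|\le\Lambda^C\omega$, and on $[0,\tau_e+1]$*

$$|a-a^0|+|b/b^0-1|+|\rho/\rho^0-1|\le\Lambda^C\omega.\tag{S15}$$

*From any state, the hitting time of $\Sigma$ has $L^j$ norm at most $C_j(\nu^{-2}+R(0))$.*

*Proof.* Suppose first that a solution satisfies (S9) and has $V\ge V_+$ and $|\bar p|\le C$ when $\bar s=-\kappa_c\Lambda/4$. Compare it with $\Gamma$ started at the same load. The difference in $\bar s$ stays $O(\nu\Lambda)$, since $h=\kappa+O(\nu)$. The difference in $U$ is $O(1)$ at first and decays at rate at least $a_0$, up to this error and $n$. When $s=-\kappa_c\Lambda/2$, the distance in $U$ from $U^0(0)$ is at most $C(\nu^{a_0/5}+\nu^{\gamma/2}+\nu\Lambda)\le\omega$. So the solution hits $\Sigma$. By step (d), Lemma 1 therefore holds with $\Sigma$ in place of $\Sigma_0$.

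On a good cycle, $(U-U^0,\bar s-s^0)$ solves (S13) with forcing $O(|n|+|U-U^0|^2)$. Duhamel's formula and a continuity argument bound it by $\Lambda^C\omega$. This gives (S15) and, with the preceding paragraph, the estimate of $\hat\tau$.

For the last claim, start in $\mathcal K$. In $\mathcal B$ we have $\mathcal LQ\ge c\varepsilon^2$, so the mean exit time from $\mathcal B$ is at most $C\Lambda^2/\nu$. We apply Lemma 1 before and after this exit. It shows that $\Sigma$ is reached within clock time $\nu^{-2}$ with probability at least $1/2$. After a failed attempt, (S5) and section S1.2 return the solution to $\mathcal K$ in a time whose $L^j$ norm is at most $C_j\nu^{-2}$. The number of attempts has a geometric tail. ∎

By Lemma 2 and (S5), all moments of $\int_0^{\hat\tau}(1+R)\,d\tau$ are bounded by powers of $1/\nu$. Cycles that are not good therefore contribute less than any power of $\nu$ to its first two moments.

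## S3. The multiplier of one cycle

### S3.1 Response along the limit cycle

In this subsection all quantities refer to $\Gamma$, and we drop the superscript. Let $\psi$ solve the adjoint of (S13):

$$\psi_1'=a\psi_1+b\psi_2,\qquad \psi_2'=-\psi_1,\qquad \psi(\tau_e)=(0,1).$$

Then $|\psi|\le\Lambda^C$. The vector $(P,h)$ is a periodic solution of (S13). With $h_0=h(0)=\kappa+O(\nu)$, it follows that

$$\psi_1P+\psi_2h=h_0.\tag{S16}$$

**Lemma 3.** *On $[\tau_1,\tau_1+1]$ we have $\psi_1\ge c$ and $|\psi|\le C$. Moreover, as $\nu\to0$,*

$$G_\nu^2:=\frac{\nu}{4\kappa^2}\int_0^{\tau_2}\psi_1^2\rho^2\frac{h^2}{h_0^2}\,d\tau\ \longrightarrow\ G^2\in(0,\infty).$$

*Proof.* On bounded intervals of $S$ in phases 1 and 2, the equations of $\Gamma$ converge to (2), and $\ln V$ is bounded and equicontinuous. Every limit solves (2), with $P\ge c$, and with $V\to\infty$ and $P$ bounded as $S\to+\infty$. Two solutions of (2) with the last two properties differ by a bounded amount in $V+\ln V$ for large $S$. By (S4) this difference contracts exponentially as $S$ decreases, so they coincide. The arrest curve thus exists and is unique, and $\Gamma$ converges to it.

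After $\tau_2$ there is an interval of length at least $c\Lambda$ on which $v\le C/\Lambda$, $b\le C/\Lambda^2$ and $|P|\le C\Lambda$. There (S16) gives

$$\psi_1'=(a-bP/h)\psi_1+bh_0/h,\qquad a-bP/h\ge a_0/2.$$

Integrating backward, we find $|\psi_1(\tau_2)|\le C/\Lambda^2$. By (S16), $\psi_2(\tau_2)=-1+O(1/\Lambda)$.

On $[0,\tau_2]$ put $Z_\nu=(1-\psi_2)/2$. Then

$$Z_\nu'=\frac{\psi_1}{2}=\frac hPZ_\nu+\frac{h_0-h}{2P},\qquad Z_\nu(\tau_2)=1+O(1/\Lambda).\tag{S17}$$

The growth of $P$ in phase 2 gives, for $L\ge0$,

$$\int_{\tau_1+L}^{\tau_2}\frac{d\tau}{P}\le Ce^{-a_0L}+\frac C\Lambda.\tag{S18}$$

The forcing in (S17) has an absolute integral that tends to zero. Indeed, $|h_0-h|\le C\sqrt\nu$ where $v\ge\nu^{-1/2}$, while the rest of $[0,\tau_2]$ has length $O(\ln\Lambda)$ and $P\ge c\Lambda$.

Hence $Z_\nu$ is bounded and converges, locally uniformly in $S$, to the function $Z$ of (3). Consequently $\psi_1\to2\kappa Z/P>0$, which proves the first claim.

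On $[0,\tau_1]$ we have $h/P\ge c$ and $|h_0-h|\le C\nu$. So $|\psi_1|\le Ce^{-c(\tau_1-\tau)}+C\nu$, while $V\le C(1+\tau_1-\tau)$. On $[\tau_1,\tau_2]$ we have $V\le V_+$ and $\psi_1^2\le C/P$, so (S18) applies. These bounds control both tails of the integral. Since $\nu\rho^2=V+\nu$ and $d\tau=-dS/h$, its limit is (3). ∎

### S3.2 Gaussian approximation

If (S9) fails at some time, we replace $a,b,\rho$ in (S8) by their values on $\Gamma$ from then on, and we set $\hat\tau=\tau_e$. This changes nothing on a good cycle. It makes the coefficients adapted processes that always satisfy (S15).

We write $X\prec Y$ if the $L^2$ norm of $X$, conditional on the past at the starting time, is at most $\Lambda^CY$. We use the following perturbation bound on intervals of length $O(\Lambda)$.

Let $H$ be a deterministic matrix function such that $H$ and its forward propagator $\Pi$ are bounded by $\Lambda^C$. Let $E_1,E_2$ be adapted matrices bounded by $\Lambda^C\omega$, and let $F$ be an adapted vector with $\sup|F|\prec f$. If

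$$d\xi=(H+E_1)\xi\,d\tau+(E_2\xi+F)\,dB,$$

and $\xi^0$ solves $(\xi^0)'=H\xi^0$ with the same initial value $\xi_0$, then

$$\sup|\xi-\xi^0|\prec\omega|\xi_0|+f.\tag{S19}$$

To prove this, put $\mathcal M=\int(E_2\xi+F)\,dB$. In Duhamel's formula, integration by parts gives

$$\int\Pi(\tau,u)\,d\mathcal M(u)=\mathcal M(\tau)+\int\Pi(\tau,u)H(u)\mathcal M(u)\,du.$$

Doob's inequality then bounds $\|\sup|\xi-\xi^0|\|_2$ by $\Lambda^C(\omega\|\sup|\xi|\|_2+f)$. The part containing $\xi-\xi^0$ is absorbed on the left, because $\Lambda^C\omega\to0$.

Put $\|\xi\|_A=|\eta|+(1+A)|\zeta|$, and let $(\hat\eta,\hat\zeta)$ be the tangent vector at time $\hat\tau$.

**Lemma 4.** *Let $\tau_0$ be $0$ or $\tau_1$, and let $\xi_0=\xi(\tau_0)$. Let $\xi^0$ solve (S13) with this initial value. Then*

$$\hat\zeta=\psi(\tau_0)\cdot\xi_0+\frac{\varepsilon}{2\kappa}\int_{\tau_0}^{\tau_2}\psi_1\rho^0\zeta^0\,dB+\mathcal E,\tag{S20}$$

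*with $\mathcal E\prec\omega\|\xi_0\|_A$. Also $\hat\eta\prec(1+A)\|\xi_0\|_A$.*

*Proof.* On $[\tau_0,\tau_2]$ use the variables $(\eta,w\zeta)$. The noise matrix is then $O(\varepsilon)$, and the coefficient errors $a-a^0$ and $w(b-b^0)$ are $O(\Lambda^C\omega)$. The second norm in (S14) and the bound (S19) give

$$\sup w|\zeta^0|\prec|\eta_0|+\nu^{-1/2}|\zeta_0|,\qquad \sup w|\zeta-\zeta^0|\prec\omega\big(|\eta_0|+\nu^{-1/2}|\zeta_0|\big).\tag{S21}$$

Multiplying by $\varepsilon$, we obtain

$$\sup\varepsilon\rho|\zeta|\prec\|\xi_0\|_A,\qquad \sup\varepsilon|\rho\zeta-\rho^0\zeta^0|\prec\omega\|\xi_0\|_A.$$

Apply (S19) again in the original variables, treating the noise term as $F$. This gives $\sup|\xi|\prec\|\xi_0\|_A$ on $[\tau_0,\tau_2]$. Now

$$d(\psi\cdot\xi)=-\big[\psi_1(a-a^0)+\psi_2(b-b^0)\big]\eta\,d\tau+\frac{\varepsilon}{2\kappa}\psi_1\rho\zeta\,dB.$$

So $\psi(\tau_2)\cdot\xi(\tau_2)$ equals the first two terms of (S20), up to an error $\prec\omega\|\xi_0\|_A$.

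On $[\tau_2,\tau_e+1]$ use the variables $(\eta/w,\zeta)$. The noise matrix is again $O(\varepsilon)$, and $w(\tau_2)=O(1)$. The third norm in (S14) and the bound (S19) give

$$\zeta(\tau_e)-\psi(\tau_2)\cdot\xi(\tau_2)\prec\omega|\xi(\tau_2)|,\qquad \sup|\zeta|\prec|\xi(\tau_2)|.$$

Since $\varepsilon\rho\le\Lambda^CA$, one more use of (S19) in the original variables yields $\sup|\eta|\prec(1+A)|\xi(\tau_2)|$.

Finally, $b\le C\nu$ between $\tau_e$ and $\hat\tau$, and $\nu(1+A)\le\omega$. The difference $\hat\zeta-\zeta(\tau_e)$ is thus absorbed in $\mathcal E$. ∎

### S3.3 Alignment of tangent vectors

Expansion in typical cycles could be undone if rare cycles turned the tangent vector into a contracting direction. As for the random maps of [21], we use the noise to exclude this. Put $K=\omega^{-1/4}(1+A)$, and call a vector on $\Sigma$ *aligned* if $|\eta|\le K|\zeta|$.

We need the elementary Gaussian bound

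$$\mathbb P\big(|m+\sigma N|\le r(|m|+\sigma)\big)\le Cr,\tag{S22}$$

valid for $\sigma\ge0$ and $(m,\sigma)\ne(0,0)$.

**Lemma 5.** *Every nonzero vector is aligned at the end of a cycle with probability at least $1-\omega^{1/10}$. If it is aligned at the start, there is a standard Gaussian variable $N$, independent of the past, such that with probability at least $1-\omega^{1/10}$*

$$\ln|\hat\zeta/\zeta_0|=\ln|1+AG_\nu N|+O(\omega^{3/8}).\tag{S23}$$

*Proof.* Apply Lemma 4 with $\tau_0=\tau_1$. Given the past, the first two terms of (S20) form a Gaussian variable with mean $m$ and standard deviation $\sigma$. Lemma 3 gives $|m|\ge c|\eta_0|-C|\zeta_0|$. On $[\tau_1,\tau_1+1]$ we have $\psi_1\ge c$, $\rho^0\asymp\nu^{-1/2}$ and $\zeta^0=\zeta_0+O(\nu|\xi_0|)$. Hence $\sigma\ge cA(|\zeta_0|-C\nu|\xi_0|)$. Since $A\ge1/\Lambda$, the two bounds imply

$$|m|+\sigma\ge c\Lambda^{-1}\|\xi_0\|_A.$$

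By (S22) and Chebyshev's inequality, except with probability $\Lambda^C\omega^{1/8}$,

$$|\hat\zeta|\ge\omega^{1/8}\|\xi_0\|_A,\qquad |\hat\eta|\le\omega^{-1/8}(1+A)\|\xi_0\|_A.$$

This proves the first claim.

Now take $\tau_0=0$ and an aligned vector. Write

$$\xi_0=\zeta_0\,\frac{(P^0(0),h_0)}{h_0}+\tilde\eta\,(1,0),\qquad |\tilde\eta|\le CK|\zeta_0|.$$

The first part generates the periodic solution of (S13). By (S16) it contributes exactly $\zeta_0(1+AG_\nu N)$ to the first two terms of (S20).

On $[0,\tau_1]$ we have $a^0\ge a_0$ and $b^0\le C\nu$. The solution of (S13) that starts from $(1,0)$ therefore has size $O(\omega)$ at $\tau_1$, and $|\psi_1(0)|\le\Lambda^C\omega$. By (S21), its contribution to the stochastic integral is $\prec\varepsilon$. Collecting the errors,

$$\hat\zeta/\zeta_0-(1+AG_\nu N)\prec\omega^{3/4}(1+A).$$

Except with probability $\Lambda^C\omega^{1/8}$, this error is at most $\omega^{1/2}(1+A)$, while $|1+AG_\nu N|\ge\omega^{1/8}(1+A)$. This proves (S23). ∎

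## S4. Lyapunov exponents

### S4.1 Proof of the theorem

The deterministic statement was proved in section S2.2, and uniqueness of $\mu$ in section S1.2. Start the process from $\mu$ with a fixed nonzero tangent vector. By Lemma 2 it reaches $\Sigma$ and then performs infinitely many cycles.

On $\Sigma$ use the norm $\max(|\zeta|,|\eta|/K)$, which equals $|\zeta|$ on aligned vectors. Let $Y_j$ be the logarithmic growth in this norm over cycle $j$. Let $\mathbb E_j$ denote expectation given the past at the start of that cycle.

On $\Sigma$, this norm and $|(\delta U,\delta s)|$ differ by a factor of at most $\nu^{-C}$. By (S7), $|Y_j|\le C\Lambda^2$ on a good cycle. Section S2.3 then gives $\mathbb E_jY_j^2\le C\Lambda^4$. Also $\mathbb E\ln^2|1+AG_\nu N|\le C\Lambda^2$.

Let $I_j=1$ if the vector is not aligned at the start of cycle $j$, and $I_j=0$ otherwise. Lemma 5 and the Cauchy–Schwarz inequality give

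$$\big|\mathbb E_jY_j-\Phi(AG_\nu)\big|\le C\Lambda^2\big(\omega^{1/20}+I_j\big),\qquad \mathbb E_jI_{j+1}\le\omega^{1/10}.$$

By the strong law for martingale differences with bounded variances, all limit points of the averages of $Y_j$ lie, almost surely, within $C\Lambda^2\omega^{1/20}$ of $\Phi(AG_\nu)$.

Let $T_j$ be the duration of cycle $j$ in the time $t$. Lemma 2 gives

$$\mathbb E_j(T_j-T)^2\le\Lambda^C\omega^2,$$

which is the last statement of the theorem. The averages of $T_j$ are therefore $T+O(\Lambda^C\omega)$.

The growth rate of the tangent vector is the limit of $\sum Y_j/\sum T_j$. It equals $(\Phi(AG_\nu)+o(1))/T$. This holds for both vectors of a basis, so it holds for $\lambda_1$.

Section S4.2 shows that $\Phi$ is a Lipschitz function of $\ln u$. By Lemma 3 we may thus replace $G_\nu$ by $G$, uniformly in $A$. This proves the first formula in (4). The same averaging, applied to $\int a\,d\tau$ with (S11) and (S15), proves the second. ∎

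### S4.2 The threshold

Put $m=1/u$, so that $\Phi=\varphi(m)-\ln m$ with $\varphi(m)=\mathbb E\ln|N+m|$. Gaussian integration by parts gives $\varphi''=1-m\varphi'$, where primes now denote $d/dm$. Since $\varphi'(0)=0$,

$$\varphi'(m)=e^{-m^2/2}\int_0^me^{r^2/2}\,dr.$$

In particular $m\varphi'(m)$ is bounded, which is the Lipschitz property used above.

The derivative $d\Phi/dm$ has the sign of

$$\int_0^me^{r^2/2}\,dr-\frac{e^{m^2/2}}{m}.$$

This expression has derivative $e^{m^2/2}/m^2$, so it increases from $-\infty$ to $+\infty$. As $m$ grows, $\Phi$ therefore first decreases from $+\infty$ and then increases to its limit 0. It has exactly one zero, and it is negative for all larger $m$.

The zero solves

$$\ln m=-\frac{\gamma_E+\ln2}{2}+\frac{m^2}{2}-\frac{m^4}{12}+\frac{m^6}{90}-\frac{m^8}{840}+\cdots,$$

where $\gamma_E$ is Euler's constant. This gives $m\simeq0.6427$, that is, $u_*\simeq1.556$.

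Finally, $\Phi(u)=\ln u+\varphi(0)+o(1)$ as $u\to\infty$. Together with (4) and (S11), this gives (6).
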